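\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\imod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fM}{\mathfrak{M}}

\begin{document}

\title[Primes with a missing digit: a short proof]{Primes with a missing digit: a short proof of Nath's Bombieri--Vinogradov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nath's theorem that the primes missing one digit in a large base have level of distribution $1/3-\delta$. The main simplification is an elementary argument with sums of two squares, which lets a single bilinear estimate handle moduli of every size.

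The same proof gives Nath's levels $4/9-\delta$ and $1/2-\delta$ for factorable moduli, and no longer requires the residue class to be fixed in those results.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Results and outline of the proof}

\section{Introduction}

Fix a base $b\geq 3$ and a digit $a_0\in\{0,\dots,b-1\}$, and let $\cA$ consist of the non-negative integers in whose base-$b$ expansion $a_0$ does not occur. Write
\[X=b^k,\qquad \zeta=\frac{\log(b-1)}{\log b},\]
so that $\cA$ has $\asymp X^\zeta$ elements below $X$.

Erd\H{o}s--Mauduit--S\'ark\"ozy \cite{EMS} studied $\cA$ in residue classes, and Dartyge--Mauduit \cite{DM} found almost-primes in it. Maynard proved that $\cA$ contains infinitely many primes when $b=10$ \cite{May1}, and counted them asymptotically when $b$ is large \cite{May2}; see also Granville's exposition \cite{Gra}. Additive questions about these primes have since been treated by Leng--Sawhney \cite{LS} and Huang \cite{Hua}.

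Our subject is their distribution in progressions to large moduli. Throughout, $r\in\cA\cap[0,b)$ is coprime to $b$, and $\cA_r=\{n\in\cA: n\equiv r\imod b\}$. For $(c,d)=1$ put
\[
\cE(X;d,c;b,r)=\sum_{\substack{n<X\\ n\equiv c\imod d}}\Lambda(n)1_{\cA_r}(n)-\frac{1}{\varphi(d)}\frac{b}{\varphi(b)}\sum_{n<X}1_{\cA_r}(n).
\]
We give a simpler proof of the following result, which is Theorem 1 of Nath \cite{Nath}.

\begin{thm}[Nath]\label{thm1}
Let $\delta>0$, and suppose that $b$ is large enough in terms of $\delta$. For every $A>0$,
\[
\sum_{\substack{d\leq X^{1/3-\delta}\\(d,b)=1}}\max_{(c,d)=1}|\cE(X;d,c;b,r)|\ll_{A,b,\delta}\frac{X^\zeta}{(\log X)^A}.
\]
\end{thm}

Theorems 2 and 3 of \cite{Nath} reach larger moduli that factor suitably, for a fixed residue $c$. Our argument gives both with the maximum over $c$ retained.

\begin{thm}\label{thm2}
Under the hypotheses of Theorem \ref{thm1},
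\[
\sum_{\substack{d_1\leq X^{1/3-\delta},\ d_2\leq X^{1/9}\\(d_1d_2,b)=1}}\ \max_{(c,d_1d_2)=1}|\cE(X;d_1d_2,c;b,r)|\ll_{A,b,\delta}\frac{X^\zeta}{(\log X)^A}.
\]
\end{thm}

Recall that $\xi$ is \emph{well-factorable} of level $D\geq1$ if, whenever $D=D_1D_2$ with $D_1,D_2\geq1$, one can write $\xi(d)=\sum_{d_1d_2=d}\xi_1(d_1)\xi_2(d_2)$ with $|\xi_i|\leq1$ and $\xi_i$ supported on $[1,D_i]$. In \cite{Nath} this sum is restricted to $(d_1,d_2)=1$. Either convention may be used below.

\begin{thm}\label{thm3}
Under the hypotheses of Theorem \ref{thm1}, if $\xi$ is well-factorable of level $D\leq X^{1/2-\delta}$, then
\[
\sum_{\substack{d\leq D\\(d,b)=1}}|\xi(d)|\max_{(c,d)=1}|\cE(X;d,c;b,r)|\ll_{A,b,\delta}\frac{X^\zeta}{(\log X)^A}.
\]
\end{thm}

All three theorems are cases of one statement. It involves a factorization condition of the kind used by Ter\"av\"ainen \cite[Section 9]{Ter}.

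\begin{definition}[Admissible modulus]
A positive integer $d$ is \emph{$\delta$-admissible} if for every real $N\in[X^{1/3},X^{1/2}]$ there are positive integers $u,v$ with
\begin{equation}\label{adm}
d=uv,\qquad u\leq NX^{-\delta},\qquad uv^2N\leq X^{1-\delta}.
\end{equation}
\end{definition}

Multiplying the two inequalities shows that such a $d$ is at most $X^{1/2-\delta}$.

\begin{thm}[General theorem]\label{thmG}
Let $0<\delta\leq1/3$, and suppose that $b$ is large enough in terms of $\delta$. Let $\cD$ be the set of $\delta$-admissible integers coprime to $b$. For every $A>0$,
\[
\sum_{d\in\cD}\tau(d)\max_{(c,d)=1}|\cE(X;d,c;b,r)|\ll_{A,b,\delta}\frac{X^\zeta}{(\log X)^A}.
\]
\end{thm}

Beyond elementary number theory, the proof quotes two classical results, both stated where they are used: Vinogradov's bound \eqref{vino} and the Bombieri--Vinogradov theorem \eqref{BV}. Every estimate we need for digits or for exponential sums over primes is proved here.

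\begin{remark}
We do not optimize the size of $b$. We need an exponent $\eta\ll\log\log b/\log b$ to be at most $\delta/20$, where the proof in \cite{Nath} needs a similar exponent to be below $\delta/4$. Nath also gives a sieve application to primes of the form $1+m^2+n^2$, which we do not revisit.
\end{remark}

\subsection*{Notation}
We write $L=\log X$ and $e(y)=e^{2\pi iy}$, and $\|y\|$ is the distance from $y$ to $\mathbb Z$. The divisor function is $\tau$, the least common multiple of $v,v'$ is $[v,v']$, and $*$ is Dirichlet convolution. The restrictions of a function $\psi$ to $n\leq U$ and $n>U$ are $\psi_{\leq U}$ and $\psi_{>U}$. We set $\widehat\psi(\theta)=\sum_{0\leq n<X}\psi(n)e(n\theta)$ and $\Lambda(0)=0$. Implied constants may depend on $A,b,\delta$, so we may assume that $k$ is large in terms of these. We freely use the elementary bounds
\[
\sum_{n\leq X}\frac{\tau(n)^j}{n}\ll_j L^{2^j},\qquad \sum_{v,v'\leq X}\frac1{[v,v']}\ll L^3,\qquad \frac d{\varphi(d)}\ll\log 2d.
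\]

\subsection*{Organization of the paper}
Section \ref{setup} reduces Theorem \ref{thmG} to a sum over frequencies and compares the argument with earlier ones. Part \ref{partexp} bounds the exponential sums over primes. Part \ref{partcircle} deduces Theorems \ref{thm1}--\ref{thm3} from Theorem \ref{thmG}, and then completes the proof of the latter.

\section{Set-up and outline of the proof}\label{setup}

For $d\in\cD$, let $c_d$ be a reduced class attaining the maximum in Theorem \ref{thmG}, and put
\[
\Delta_d(n)=\Lambda(n)1_{n\equiv c_d\imod d}-\frac{b}{\varphi(b)\varphi(d)}1_{(n,b)=1},\qquad S(\theta)=\frac1X\sum_{d\in\cD}|\widehat\Delta_d(\theta)|.
\]
Let $\Theta=\{t/X:t=0,\dots,X-1\}$. The elements of $\cA_r$ are coprime to $b$, so Parseval's identity modulo $X$ gives
\begin{equation}\label{pars}
\cE(X;d,c_d;b,r)=\sum_{n<X}\Delta_d(n)1_{\cA_r}(n)=\frac1X\sum_{\theta\in\Theta}\widehat\Delta_d(\theta)\,\overline{\widehat1_{\cA_r}(\theta)}.
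\end{equation}
Trivially $\widehat\Delta_d(\theta)\ll XL/d$. Hence $S(\theta)\ll L^2$ and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{tau}
\frac1X\sum_{d\in\cD}\tau(d)|\widehat\Delta_d(\theta)|\ll L^{5/2}S(\theta)^{1/2}.
\end{equation}

To bound the other factor in \eqref{pars}, define
\[
f(\theta)=\frac1{b-1}\max\bigg\{1,\ \bigg|\sum_{\substack{0\leq j<b\\ j\neq a_0}}e(j\theta)\bigg|\bigg\}\leq1,\qquad F(\theta)=\prod_{i=0}^{k-1}f(b^i\theta).
\]
The set $\cA_r\cap[0,X)$ is a disjoint union of at most $k$ sets in which each of the $k$ digits is either fixed or ranges over all values other than $a_0$. (One set suffices, unless $a_0=0$ and integers with fewer than $k$ digits are counted.) The Fourier transform of each set factors over the digits, so $|\widehat1_{\cA_r}(\theta)|\leq kX^\zeta F(\theta)$. With \eqref{pars} and \eqref{tau}, this gives
\begin{equation}\label{reduction}
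\sum_{d\in\cD}\tau(d)|\cE(X;d,c_d;b,r)|\ll X^\zeta L^4\sum_{\theta\in\Theta}F(\theta)S(\theta)^{1/2}.
\end{equation}

We sort the frequencies by means of the increasing family of sets
\[
\fM(R)=\{\theta\in\Theta:\ \|q\theta\|\leq R/X\text{ for some integer }1\leq q\leq R\}\qquad(R\geq1).
\]
Every $\theta\in\fM(R)$ has an approximation
\begin{equation}\label{approx}
|\theta-a/q|\leq R/X,\qquad 1\leq q\leq R,\qquad (a,q)=1.
\end{equation}
Off $\fM(R)$ we show that $S$ saves $R^{1/8}$, while the sum of $F$ over $\fM(2R)$ is only a tiny power of $R$. This disposes of all $\theta$ outside $\fM(L^C)$, for a suitable $C$. On $\fM(L^C)$, either $F$ or $S$ is smaller than any power of $1/L$.

This plan is that of Maynard \cite{May2} and Nath \cite{Nath}. Exponential sums over primes in progressions were estimated earlier by Todorova--Tolev \cite{TT} at level $1/3$, and by Mikawa \cite{Mik} and Matom\"aki \cite{Mat} with well-factorable weights. Our arrangement of the Cauchy--Schwarz inequality in Lemma \ref{typeII} comes from the last two papers. Long--Li--Zhang \cite{LLZ} use it for Piatetski-Shapiro primes, with absolute values and a fixed residue class. The savings over \cite{Nath} are as follows.

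\begin{enumerate}
\item The Type II sums lead to an average involving $\|\ell g^2\theta\|^{-1}$. Nath bounds it by adapting \cite[Lemma 8]{Mat}, which saves nothing for small $g$. He therefore needs a second bilinear estimate, and two rounds of interpolation \cite[Section 6]{Nath}. We instead add two values $\ell g^2$ and $\ell g'^2$ (Lemma \ref{squares}). Their sum is never zero and has few representations, so the average reduces to a linear one with no diagonal term. One Type II estimate then serves for all moduli in all three theorems. We do not know of an earlier use of this argument for these sums.
\item Maynard's hybrid bound for $F$ is obtained by counting the points of $\fM(R)$ with given first and last digits (Lemma \ref{hybrid}). No large sieve or derivative estimate enters this step.
\item The main term is subtracted before taking Fourier transforms, as for instance in \cite{ST}. It never has to be evaluated on the major arcs.
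\end{enumerate}

\part{Exponential sums}\label{partexp}

Throughout this part we fix $R$ and $\theta$ with
\[b\leq R\leq X^\delta,\qquad \theta\in\Theta\setminus\fM(R),\]
and we put $Y=X/R\geq X^{1-\delta}$. For an integer $n\geq1$ and an arithmetic function $\psi$, set
\[
\Phi(n)=\frac1{n/X+\|n\theta\|}\asymp\min\bigg(\frac Xn,\frac1{\|n\theta\|}\bigg),\qquad
T(\psi)=\sum_{d\in\cD}\bigg|\sum_{\substack{n<X\\ n\equiv c_d\imod d}}\psi(n)e(n\theta)\bigg|.
\]
Note that $T$ satisfies the triangle inequality. Since $(c_d,d)=1$, when one of $m,n$ is given, the congruence $mn\equiv c_d\imod d$ confines the other to at most one class modulo $d$.

\section{A preliminary estimate and the Type I estimate}

Vinogradov's bound \cite[Lemma 2.2]{Vau} states that if $(a,q)=1$, $|\theta-a/q|\leq q^{-2}$ and $1\leq Z\leq X$, then
\begin{equation}\label{vino}
\sum_{n\leq Z}\min\bigg(\frac Xn,\frac1{\|n\theta\|}\bigg)\ll\bigg(\frac Xq+Z+q\bigg)\log(2qZ).
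\end{equation}

\begin{lemma}\label{linear}
We have $\sum_{n\leq2Y}\tau(n)^2\Phi(n)\ll XR^{-1/2}L^9$.
\end{lemma}

\begin{proof}
Dirichlet's theorem gives a reduced fraction $a/q$ with $q\leq Y$ and $|q\theta-a|\leq1/Y=R/X$. As $\theta\notin\fM(R)$, we have $R<q\leq X/R$. Thus \eqref{vino} gives $\sum_{n\leq2Y}\Phi(n)\ll XL/R$. Also $\sum_{n\leq2Y}\tau(n)^4\Phi(n)\ll XL^{16}$, because $\Phi(n)\leq X/n$. The lemma follows by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}[Type I estimate]\label{typeI}
If $|\alpha|\leq1$ and $\alpha$ is supported on $[1,X^{1/3}]$, then
\[T(\alpha*1)+T(\alpha*\log)\ll XR^{-1/2}L^{10}.\]
\end{lemma}

\begin{proof}
Fix $d\in\cD$ and $m\leq X^{1/3}$, so that $dm\leq X^{5/6-\delta}\leq Y$. Sum $e(mn\theta)$ over those $n$ in a subinterval of $[1,X/m)$ that satisfy $mn\equiv c_d\imod d$. This is a geometric series with ratio $e(dm\theta)$ and at most $2X/(dm)$ terms, so it is $O(\Phi(dm))$. By partial summation, a weight $\log n$ costs a factor $O(L)$. The quantity to be bounded is therefore $\ll L\sum_{n\leq Y}\tau(n)\Phi(n)$, and Lemma \ref{linear} applies.
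\end{proof}

\section{The Type II estimate}

\begin{lemma}[Adding two squares]\label{squares}
With $\ell,g$ running over positive integers,
\[\sum_{\ell g^2\leq Y}\tau(\ell)^3\,g\,\Phi(\ell g^2)\ll XR^{-1/4}L^{38}.\]
\end{lemma}

\begin{proof}
The function $1/\Phi$ is subadditive, and therefore
\begin{equation}\label{subadd}
\Phi(x)\Phi(y)\leq\big(\Phi(x)+\Phi(y)\big)\Phi(x+y)\leq\Big(\frac Xx+\frac Xy\Big)\Phi(x+y).
\end{equation}
Fix $G\geq1$, and let $W(\ell)$ be the sum of $g\,\Phi(\ell g^2)$ over $G\leq g<2G$ with $\ell g^2\leq Y$. For two such values $g,g'$, inequality \eqref{subadd} gives
\[
\ell\cdot g\,\Phi(\ell g^2)\cdot g'\Phi(\ell g'^2)\leq X\Big(\frac{g'}g+\frac g{g'}\Big)\Phi\big(\ell(g^2+g'^2)\big)\leq4X\,\Phi\big(\ell(g^2+g'^2)\big).
\]
An integer $n$ has at most $\tau(n)^2$ representations as $\ell(g^2+g'^2)$. Indeed $\ell\mid n$, and by Jacobi's two-square formula there are at most $\tau(n/\ell)$ positive pairs $(g,g')$ for each $\ell$. Hence, by Lemma \ref{linear},
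\[
\sum_{\ell\leq Y}\ell\,W(\ell)^2\leq4X\sum_{n\leq2Y}\tau(n)^2\Phi(n)\ll X^2R^{-1/2}L^9.
\]
Since $\sum_{\ell\leq Y}\tau(\ell)^6/\ell\ll L^{64}$, the Cauchy--Schwarz inequality gives $\sum_\ell\tau(\ell)^3W(\ell)\ll XR^{-1/4}L^{37}$. Now sum over the $O(L)$ relevant values $G=1,2,4,\dots$.
\end{proof}

\begin{lemma}[Type II estimate]\label{typeII}
Let $X^{1/3}\leq N\leq X^{1/2}$ and $M=2X/N$. If $|\alpha|,|\beta|\leq1$, with $\alpha$ supported on $[1,M]$ and $\beta$ on $[1,N]$, then
\[T(\alpha*\beta)\ll XR^{-1/8}L^{20}.\]
\end{lemma}

\begin{proof}
Choose one factorization \eqref{adm} for each $d\in\cD$, and let $V_u$ be the set of $v$ that are paired with $u$. Then $u\leq N/R$ and $uv^2N\leq Y$ for $v\in V_u$. With suitable complex numbers $\epsilon_d$ of modulus $1$,
\[
T(\alpha*\beta)=\sum_{u\leq N/R}\ \sum_{m\leq M}\alpha(m)\sum_{v\in V_u}\epsilon_{uv}\sum_{\substack{n\leq N,\ mn<X\\ mn\equiv c_{uv}\imod{uv}}}\beta(n)e(mn\theta).
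\]
Apply the Cauchy--Schwarz inequality in $(u,m)$, using $\sum_{u,m}1/u\ll ML$. Expanding the square and using symmetry to assume $n'\leq n$, we get
\begin{equation}\label{CS}
T(\alpha*\beta)^2\ll ML\sum_{u\leq N/R}u\sum_{v,v'\in V_u}\ \sum_{n'\leq n\leq N}\bigg|\sum_m e\big(m(n-n')\theta\big)\bigg|.
\end{equation}
Here $m\leq M$, $mn<X$ and, with $c=c_{uv}$ and $c'=c_{uv'}$,
\begin{equation}\label{cong}
mn\equiv c\imod{uv},\qquad mn'\equiv c'\imod{uv'}.
\end{equation}
So $m$ runs over a possibly empty progression with difference $s=u[v,v']$. We have $sN\leq uvv'N\leq Y$. In particular $s\leq M$, and the progression has at most $2M/s$ terms.

The terms with $n=n'$ therefore contribute to \eqref{CS}
\[
\ll ML\sum_{u\leq N/R}\ \sum_{v,v'\leq X}\frac{NM}{[v,v']}\ll X^2R^{-1}L^4.
\]

Now fix $u,v,v'$ and $h=n-n'\in[1,N]$. The sum over $m$ is
\[\ll\min\bigg(\frac Ms,\frac1{\|sh\theta\|}\bigg)\ll\Phi(sh),\]
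because $M\leq2X/h$. If it is non-empty, then \eqref{cong} gives $c'n\equiv mnn'\equiv cn'\imod u$, that is,
\[(c-c')n\equiv ch\imod u.\]
Put $g=(c-c',u)$. Since $(c,u)=1$, this congruence forces $g\mid h$, and it determines $n$ modulo $u/g$. As $u\leq N$, at most $2Ng/u$ values of $n$ are possible. The terms with $n\neq n'$ therefore contribute to \eqref{CS}
\begin{equation}\label{off}
\ll XL\sum_{u}\sum_{v,v'\in V_u}\sum_{\substack{h\leq N\\ g\mid h}}g\,\Phi(sh).
\end{equation}
In each term $sh=\ell g^2\leq Y$, where $\ell=(u/g)[v,v'](h/g)$. A given pair $(\ell,g)$ arises at most $\tau(\ell)^3$ times, since $u/g$, $v$ and $v'$ divide $\ell$ and then determine $h$. By Lemma \ref{squares}, the expression \eqref{off} is $\ll X^2R^{-1/4}L^{39}$. Taking square roots completes the proof.
\end{proof}

\begin{remark}
For Theorem \ref{thm1} alone one may take $v=v'=1$. Then $c=c'$ and $g=u=s=d$, and the congruence for $n$ just says that $d\mid n-n'$.
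\end{remark}

\section{Exponential sums over primes in arithmetic progressions}

\begin{prop}\label{primes}
If $b\leq R\leq X^\delta$ and $\theta\in\Theta\setminus\fM(R)$, then $S(\theta)\ll R^{-1/8}L^{22}$.
\end{prop}

\begin{proof}
We have $X\theta\in\mathbb Z$, and $b\theta\notin\mathbb Z$ since $R\geq b$. Thus $\sum_{0\leq j<X/b}e(jb\theta)=0$, and the Fourier transform of the $b$-periodic function $1_{(n,b)=1}$ vanishes at $\theta$. It follows that $S(\theta)=T(\Lambda)/X$.

Put $U=X^{1/3}$ and $\gamma=\mu_{\leq U}*\Lambda_{\leq U}$. Expanding $\Lambda_{>U}=(\mu_{\leq U}+\mu_{>U})*\Lambda_{>U}*1$ gives Vaughan's identity
\[
\Lambda=\mu_{\leq U}*\log-\gamma_{\leq U}*1-\gamma_{>U}*1+\mu_{>U}*(\Lambda_{>U}*1)+\Lambda_{\leq U}*1_{\{1\}}.
\]
Both $|\gamma|$ and $\Lambda_{>U}*1$ are at most $\Lambda*1=\log$. By Lemma \ref{typeI}, the first two terms contribute $O(XR^{-1/2}L^{11})$ to $T(\Lambda)$.

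On $[1,X)$, each of the other three terms agrees with $L\cdot(\alpha*\beta)$ for some $\alpha,\beta$ bounded by $1$ and supported on $[1,X^{2/3}]$. The part of $\alpha*\beta$ in which both variables are at most $X^{1/2}$ is covered by Lemma \ref{typeII} with $N=X^{1/2}$. In the rest, exactly one variable exceeds $X^{1/2}$. Split its range into $O(L)$ intervals $(K,2K]$ with $X^{1/2}\leq K<X^{2/3}$. The other variable is then below $X/K$, so Lemma \ref{typeII} applies with $N=X/K$. These three terms thus contribute $O(XR^{-1/8}L^{22})$.
\end{proof}

\part{Circle method}\label{partcircle}

\section{Proof of Theorems \ref{thm1}--\ref{thm3} assuming Theorem \ref{thmG}}

Decreasing $\delta$ strengthens each statement, so assume $\delta\leq1/3$. In all three sums a modulus $d$ has total weight at most $\tau(d)$. It suffices to find a factorization \eqref{adm} for each modulus that occurs and each $N\in[X^{1/3},X^{1/2}]$.

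For Theorem \ref{thm1}, take $(u,v)=(d,1)$.

For Theorem \ref{thm2}, take $(u,v)=(d_1d_2,1)$ if $N\geq X^{4/9}$. Otherwise take $(u,v)=(d_1,d_2)$, for which $uv^2N\leq X^{1/3-\delta+2/9+4/9}=X^{1-\delta}$.

For Theorem \ref{thm3}, factor $\xi$ with $D_1=\min(D,NX^{-\delta})\geq1$ and $D_2=D/D_1\leq X^{1/2}/N$. If $\xi(d)\neq0$, then $d=uv$ with $u\leq NX^{-\delta}$ and $v\leq X^{1/2}/N$, which implies \eqref{adm}. \qed

\section{Fourier estimates for the digits}

For $0\leq j<b$, let $w_j\leq1$ be the maximum of $f$ on $[j/b,(j+1)/b]$. Summing a geometric series gives
\[(b-1)f(\theta)\leq1+\frac1{2\|\theta\|}\leq\frac1{\|\theta\|}.\]
Hence $w_j\leq2/\min(j,b-1-j)$ for $0<j<b-1$, while $w_0=w_{b-1}=1$. Define $\eta>0$ by
\[b^\eta=\sum_{0\leq j<b}w_j\leq6+4\log b.\]
From now on, $b\geq4$ is so large that
\begin{equation}\label{eta}
\eta\leq\delta/20\leq1/60.
\end{equation}
Write $\theta\in\Theta$ as $\sum_{i=1}^kt_ib^{-i}$ with digits $t_i$. The fractional part of $b^{i-1}\theta$ lies in $[t_i/b,(t_i+1)/b]$, which gives Maynard's majorant (see \cite{May2,Gra})
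\begin{equation}\label{major}
F(\theta)\leq w_{t_1}w_{t_2}\cdots w_{t_k}.
\end{equation}

\begin{lemma}[$L^1$ and hybrid bounds]\label{hybrid}
For $R\geq1$ we have
\[\sum_{\theta\in\Theta}F(\theta)\leq X^\eta\qquad\text{and}\qquad\sum_{\theta\in\fM(R)}F(\theta)\leq12(bR)^{3\eta}.\]
\end{lemma}

\begin{proof}
The first bound is the sum of \eqref{major} over all strings of digits. For the second, let $J$ be the integer with $R\leq b^J<bR$. If $3J\geq k$, the first bound suffices. So suppose that $3J<k$, whence $R/X\leq R^{-2}$.

We claim that at most $12$ points of $\fM(R)$ share their first $2J$ and last $J$ digits. The first $2J$ digits confine $\theta$ to an interval of length $R^{-2}$, and hence confine the fraction $a/q$ in \eqref{approx} to an interval of length $3R^{-2}$. Distinct fractions with denominators at most $R$ differ by at least $R^{-2}$, so at most $4$ fractions are possible. For each of them, the integer $X\theta$ lies in an interval of length $2R$, and its class modulo $b^J\geq R$ is given by the last $J$ digits. This leaves at most $3$ values, proving the claim.

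Now keep only these $3J$ factors in \eqref{major}, bounding the others by $1$. The sum over $\fM(R)$ is at most $12(\sum_jw_j)^{3J}=12b^{3J\eta}$.
\end{proof}

The next lemma and its proof are due to Maynard \cite[Lemma 5.4]{May2}; see also \cite{Gra}.

\begin{lemma}[$L^\infty$ bound]\label{sup}
Let $B,C>0$ and $R=L^C$. If \eqref{approx} holds with $q\nmid X$, then $F(\theta)\ll_{B,C}L^{-B}$.
\end{lemma}

\begin{proof}
As $b\geq4$, two consecutive digits differ from $a_0$, so the continuous function $f$ is less than $1$ off the integers. Let $\kappa<1$ be the maximum of $f(y)$ over $\|y\|\geq1/(2b)$.

For $0\leq i\leq k/2$ we have $q\nmid b^i$, and so, for large $k$,
\[\|b^i\theta\|\geq\frac1q-\frac R{X^{1/2}}\geq\frac1{2R}.\]
Also $\|by\|=b\|y\|$ whenever $\|y\|<1/(2b)$. With $R\leq b^J<bR$, it follows that any $J+1$ consecutive indices in $[0,k/2]$ include one with $\|b^i\theta\|\geq1/(2b)$. Hence $F(\theta)\leq\kappa^{\lfloor k/(2J+2)\rfloor}$. This suffices, since $k\asymp L$ and $J\ll_C\log L$.
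\end{proof}

\section{Major arcs}

Put
\[E(m)=\max_{y\leq X}\max_{(c,m)=1}\bigg|\sum_{\substack{n\leq y\\ n\equiv c\imod m}}\Lambda(n)-\frac y{\varphi(m)}\bigg|.\]
The Bombieri--Vinogradov theorem \cite[Chapter 28]{Dav} gives, for all $B,\varepsilon>0$,
\begin{equation}\label{BV}
\sum_{m\leq X^{1/2-\varepsilon}}E(m)\ll_{B,\varepsilon}XL^{-B}.
\end{equation}

\begin{prop}[Major arcs estimate]\label{majorarcs}
For all $B,C>0$,
\[\sum_{\theta\in\fM(L^C)}F(\theta)S(\theta)^{1/2}\ll_{B,C}L^{-B}.\]
\end{prop}

\begin{proof}
Put $R=L^C$. There are $O(R^3)$ terms, and $F\leq1$ and $S\ll L^2$. It is therefore enough to show that, at each $\theta\in\fM(R)$, one of $F$ and $S$ is $O_{B,C}(L^{-B})$ for every $B$. Take $a/q$ as in \eqref{approx}. If $q\nmid X$, we use Lemma \ref{sup}.

If $q\mid X$, then $Q=bq$ has the same prime factors as $b$. So for $d\in\cD$ we have $(d,Q)=1$ and
\[\frac b{\varphi(b)\varphi(d)}\cdot\frac1Q=\frac1{\varphi(dQ)}.\]
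Consequently, for every class $j$ modulo $Q$ and every $y<X$,
\[\sum_{\substack{n\leq y\\ n\equiv j\imod Q}}\Delta_d(n)\ll E(dQ)+L.\]
When $(j,Q)=1$ this follows from the Chinese remainder theorem. When $(j,Q)>1$ only powers of primes dividing $b$ contribute.

Multiply by $e(aj/q)$, sum over $j$, and insert $e(n(\theta-a/q))$ by partial summation. The last two steps each cost a factor $O(R)$, so
\[S(\theta)\ll\frac{R^2}X\sum_{d\leq X^{1/2-\delta}}\big(E(dQ)+L\big).\]
The moduli $dQ$ are distinct and, for large $k$, at most $X^{1/2-\delta/2}$. Thus \eqref{BV} gives the required bound.
\end{proof}

\section{Minor arcs and proof of Theorem \ref{thmG}}

\begin{proof}[Proof of Theorem \ref{thmG}]
Take $C=80(A+15)$. By \eqref{reduction} and Proposition \ref{majorarcs}, it remains to show that
\begin{equation}\label{minor}
\sum_{\theta\in\Theta\setminus\fM(L^C)}F(\theta)S(\theta)^{1/2}\ll L^{-A-4}.
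\end{equation}
We bound $S$ by Proposition \ref{primes} and sum $F$ by Lemma \ref{hybrid}. In view of \eqref{eta}, the points outside $\fM(X^\delta)$ contribute
\[\ll X^{\eta-\delta/16}L^{11}\leq X^{-\delta/80}L^{11}.\]
Every other point in \eqref{minor} lies in $\fM(2R)\setminus\fM(R)$ for some $R=2^jL^C\leq X^\delta$ with $j\geq0$. Such a set contributes
\[\ll R^{3\eta-1/16}L^{11}\leq R^{-1/80}L^{11}=2^{-j/80}L^{-A-4}.\]
Summing over $j$ proves \eqref{minor}, and with it the theorem.
\end{proof}

\end{document}
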